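\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Binomial edge rings]{Cohen--Macaulay and Gorenstein binomial edge rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binomial edge ring of a graph is generated by the Pl\"ucker coordinates of a Grassmannian of lines that are indexed by the edges. Higashitani asked for a proof that it is always Cohen--Macaulay, and for a description of the Gorenstein cases. We show that the Cohen--Macaulay property fails for a graph with seven vertices, and for almost all graphs. For distance-hereditary graphs we prove that it holds, by a flat deformation to a normal semigroup algebra, and we determine when the ring is Gorenstein. All results hold over every field.
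\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring of the Grassmannian of lines is generated by the minors
\[f_{ij}=x_iy_j-x_jy_i\]
of a generic matrix with two rows. It is among the best understood rings of classical invariant theory. It has explicit bases of products of minors, it degenerates to normal semigroup algebras, and it is Gorenstein.

\medskip
A simple graph $G$ selects some of these minors, one for each edge. The ideal $J_G$ which they generate is the {\em binomial edge ideal} of $G$ (\cite{HHHKR, Oh}). The algebra which they generate over a field $\kk$,
\[\cR(G)=\kk[f_{ij}:\ ij\in E(G)],\]
is the {\em binomial edge ring} of $G$ (\cite{Hi}). It is the special fibre ring of $J_G$, and it is the coordinate ring of a coordinate projection of the Grassmannian. Its dimension can be read off from the work of Bernstein on matrix completion (\cite{Be}).

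\medskip
The ring $\cR(G)$ is known to be normal and Cohen--Macaulay for closed graphs (Kumar \cite{Ku}), for complete bipartite graphs (Higashitani \cite{Hi}), and for the bipartite graphs of skew Ferrers diagrams (Lin and Shen \cite{LS}). Very recently Higashitani and Saito (\cite{HS}) proved the same for all complete multipartite graphs, and found the Gorenstein rings among them. These results support the following problem, posed in \cite[Section 4]{Hi}: prove that $\cR(G)$ is Cohen--Macaulay for every $G$, and decide when it is Gorenstein.

\medskip
In this paper we show that the first assertion is false, and that the families above are not typical. We then prove it for a class which is much larger than that of \cite{HS}. A connected graph is {\em distance-hereditary} if each of its induced paths is a shortest path. Examples are trees, connected block graphs, and connected cographs (graphs with no induced path on four vertices), in particular complete multipartite graphs.

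\medskip
The {\em prism} is the graph made of two disjoint triangles and a perfect matching between them. The {\em cone} over a graph is obtained by adding a vertex adjacent to all the others. A property holds for {\em almost all graphs} if the proportion of graphs on $\{1,\dots,N\}$ having it tends to $1$ as $N\to\infty$.

\bigskip\noindent{\bf MAIN THEOREM.} {\em Let $\kk$ be any field.
\begin{enumerate}
\item[(a)] If $G$ is the cone over the prism, then $\cR(G)$ is not Cohen--Macaulay.
\item[(b)] Fix $d\geq1$. For almost all graphs $G$, the ring $\cR(G)$ is not normal and
\[\dim\cR(G)-\depth\cR(G)\geq d.\]
The same inequality holds for the Rees algebra and for the associated graded ring of $J_G$.
\item[(c)] If $G$ is distance-hereditary, then $\cR(G)$ has a basis of products of minors which is indexed by a lattice cone $\Omega$, and it has a flat deformation to $\kk[\Omega]$. In particular it is normal and Cohen--Macaulay.
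\end{enumerate}}

\bigskip
The facets of $\Omega$ tell us when the rings in (c) are Gorenstein. To state the answer we need some terminology. For a set $S$ of vertices, let $c(S)$ be the number of components of $G-S$. Let $B_S$ be the simple bipartite graph obtained by contracting each of these components to a point and deleting the edges inside $S$. For a pair $P$ of vertices, put
\[\nu_S(P)=\begin{cases}1&\text{if }P\subseteq S,\\
-1&\text{if $P$ meets two components of }G-S,\\
0&\text{otherwise.}\end{cases}\]
We call $P$ {\em exceptional} if removing its two vertices disconnects $G$, or if $G$ is not bipartite and $P$ is an edge lying on every odd cycle. We call $S$ {\em essential} if $B_S$ is $2$-connected and one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is bipartite, and exactly one component of $G-S$ has more than one vertex;
\item[(ii)] $G$ is not bipartite, and whenever $D$ is a component of $G-S$ with more than one vertex and $j\in S$ has a neighbour in $D$, the graph induced on $D\cup\{j\}$ is not bipartite.
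\end{enumerate}
Here and below, a $2$-connected graph has at least three vertices.

\bigskip\noindent{\bf The Gorenstein criterion.} {\em Let $G$ be a $2$-connected distance-hereditary graph with at least four vertices. Then $\cR(G)$ is Gorenstein if and only if there are integers $m_P$, one for each exceptional pair $P$, such that the number
\[|S|-c(S)+\sum_Pm_P\,\nu_S(P)\]
equals $1$ for every essential set $S$ and, when $G$ is bipartite, equals $0$ for the two colour classes $S$.}

\bigskip
The ring $\cR(G)$ is the tensor product of the rings of the blocks of $G$, and blocks with at most three vertices give polynomial rings. So the criterion covers all distance-hereditary graphs. By (b), almost no graph has a Gorenstein binomial edge ring, but we do not classify the Gorenstein cases among arbitrary graphs.

\medskip
The proof of (c) applies the Pieri rule for $\SL_2$ repeatedly along a trivalent tree which records how $G$ is built. Indexing a basis by the lattice cone of an iterated Pieri rule, and deducing a flat deformation, is an established technique (see \cite{KL}). For the full Grassmannian, the deformations attached to trees are those of \cite{SS, HMM}. The removal of U-turns in Proposition \ref{basis} adapts the argument of \cite[Lemma 3.1]{HS}.

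\medskip
Section 2 collects the facts we need about minors and trees. Parts (a) and (b) are proved in Section 3. We construct the basis in Section 4, and we finish the proof of (c) in Section 5. The Gorenstein criterion is proved in Section 6.

\section{Preliminaries}

In this section we fix notation and recall the bases of the Pl\"ucker algebra attached to trees.

\subsection{The Pl\"ucker algebra}\label{pl}
Let $V$ be a finite set, $\cP_V=\kk[x_i,y_i:\ i\in V]$, and $v_i=(x_i,y_i)$. Let $\cA_V$ be the subalgebra generated by all the $f_{ij}$. A {\em monomial} will mean a product of minors $f_{ij}$. We have
\begin{equation}\label{plucker}
f_{ik}f_{jl}=f_{ij}f_{kl}+f_{il}f_{jk}.
\end{equation}
Number the elements of $V$ around a circle, and draw $f_{ij}$, $i<j$, as a chord. The monomials with no two crossing chords form a basis of $\cA_V$ (\cite{RTW}). This holds over every field, because they span by \eqref{plucker} and the multigraded Hilbert function of $\cA_V$ does not depend on $\kk$.

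\medskip
The elements of $\cA_V$ are $\SL_2$-invariant. Hence the substitution $v_i=(1,0)$ is injective on $\cA_V$. So is the substitution $v_i=(1,0)$, $v_j=(0,\tau)$, where $\tau$ is a new variable. Indeed, over the algebraic closure of $\kk$, a general tuple of vectors can be moved to either position.

\medskip
Suppose that $G$ is the union of two graphs $G_1$ and $G_2$ with one common vertex $i$. The first substitution embeds $\cR(G_1)$ and $\cR(G_2)$ in polynomial rings on disjoint sets of variables. Therefore $\cR(G)\cong\cR(G_1)\otimes\cR(G_2)$. This gives the reduction to blocks mentioned in the introduction.

\subsection{Rees algebras}\label{rees}
For a graph $H$ on $V$, let
\[\cE(H)=\cP_V[\tau,\ f_{ij}/\tau:\ ij\in E(H)]\]
be the extended Rees algebra of $J_H$. Then $\gr(H)=\cE(H)/\tau\cE(H)$ is the associated graded ring of $J_H$.

Add to $H$ two vertices $z_1,z_2$, each adjacent to all of $V$. Put $v_{z_1}=(1,0)$ and $v_{z_2}=(0,\tau)$, and replace $x_i$ by $x_i/\tau$ for $i\in V$. We see that the binomial edge ring of the new graph is $\cE(H)$ if $z_1z_2$ is an edge, and is the Rees algebra of $J_H$ if it is not. In particular $\cE(H)$ is positively graded, with $\tau$ of degree one.

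\medskip
For a finitely generated algebra $B$ over a field, let $\delta(B)$ be the maximum of $\dim B_{\mathfrak p}-\depth B_{\mathfrak p}$ over all primes $\mathfrak p$. It cannot increase under localization. If $B$ is positively graded, then the maximum is attained at the irrelevant ideal. In that case $\delta$ is additive under tensor products, and is unchanged when we divide by a homogeneous nonzerodivisor of positive degree (see \cite{BH}).

\subsection{The Pieri rule along a tree}
Let $T$ be a tree with leaf set $V$, $|V|\geq3$, whose other vertices, the {\em nodes}, have degree three. An edge of $T$ is a {\em leaf edge} or an {\em internal edge}. For $s\in\R^{E(T)}$ and $i\in V$, we write $s_i$ for the value of $s$ on the leaf edge at $i$. We write $s\preceq n$ if $s_e\leq n_e$ for all edges $e$, with equality on the leaf edges.

\medskip
A {\em corner} is a pair $ab$ of edges at a node. If $c$ is the third edge at this node, the {\em corner form} of $ab$ is
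\[\lambda_{ab}(s)=\tfrac12(s_a+s_b-s_c).\]
Let $L\subset\Z^{E(T)}$ be the lattice on which all corner forms are integers, and let $\Lambda\subset L$ be the set on which they are nonnegative. The Pieri (or Clebsch--Gordan) rule for $\SL_2(\mathbb C)$ says that
\[S^{s_a}\mathbb C^2\otimes S^{s_b}\mathbb C^2\otimes S^{s_c}\mathbb C^2\]
has a one-dimensional space of invariants if the three corner forms are nonnegative integers, and has no invariants otherwise. Applying it at every node, we find that the part of $\cA_V$ of multidegree $(d_i)$ has dimension $|\{s\in\Lambda:\ s_i=d_i\text{ for all }i\}|$.

\medskip
Let $\one_\pi$ be the indicator function of a set $\pi$ of edges, and let $[ij]\in\Lambda$ be the indicator function of the path from $i$ to $j$. The {\em weight} of a monomial $\prod f_{ij}$ is $\sum[ij]$. The value of $\lambda_{ab}$ on the weight is the number of factors whose paths pass through the corner $ab$. Draw $T$ in a disc with its leaves on the boundary, and use this circular order in Section \ref{pl}. The next lemma is well known (\cite{SS, HMM}).

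\begin{lemma}\label{tree}
For each $s\in\Lambda$ there is exactly one noncrossing monomial $b_s$ of weight $s$. Every monomial of weight $s$ in the $f_{ij}$, $i<j$, is the sum of $b_s$ and a linear combination of the $b_{s'}$ with $s'\preceq s$ and $s'\neq s$.
\end{lemma}

\begin{proof}
Draw $s_e$ parallel strands along each edge $e$, and join them without crossings, $\lambda_{ab}(s)$ of them through each corner $ab$. This gives a noncrossing monomial of weight $s$. It is unique by the dimension count above.

Now let $i<j<k<l$. One of $[ij]+[kl]$ and $[il]+[jk]$ equals $[ik]+[jl]$. The other equals $[ik]+[jl]-2\cdot\one_\pi$, where $\pi$ is a nonempty path of internal edges. So the second assertion follows by removing crossings with \eqref{plucker}. The process stops because the total length of the chords decreases.
\end{proof}

\section{The failure of the Cohen--Macaulay property}

In this section we prove parts (a) and (b) of the Main Theorem. We shall use the following fact. Let $B$ be a Noetherian domain which satisfies Serre's condition $(S_2)$, for instance a Cohen--Macaulay or a normal domain. If $h=a/b$ lies in its field of fractions but not in $B$, then the ideal
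\[(B:h)=\{r\in B:\ rh\in B\}\]
has height one. Indeed, $B/(B:h)$ embeds in $B/bB$, and the associated primes of $B/bB$ have height one.

\subsection{The prism}
Let $\Pi$ be the prism with triangles $123$ and $456$ and further edges $14$, $25$, $36$. Let $\cR(\Pi)_3$ be the span of the products of three edge minors, and let
\[g=f_{12}f_{34}f_{65}\in J_\Pi^2.\]

\begin{lemma}\label{prism}
We have $g\notin J_\Pi^3$. For every vertex $i$,
\[x_ig\in\sum_kx_k\cR(\Pi)_3,\qquad y_ig\in\sum_ky_k\cR(\Pi)_3.\]
\end{lemma}

\begin{proof}
Let $M$ be the part of the Pl\"ucker algebra of degree one in each of the six vertices. For the circular order $1,2,3,6,5,4$, its noncrossing basis is
\[g_1=f_{14}f_{25}f_{36},\quad g_2=f_{12}f_{36}f_{54},\quad g_3=f_{23}f_{14}f_{65},\quad g_4=f_{23}f_{16}f_{54},\quad g.\]
The part $M'$ of $J_\Pi^3$ in this multidegree is spanned by the products over the four perfect matchings of $\Pi$. These are $g_1,g_2,g_3$ and
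\[f_{13}f_{25}f_{64}=(f_{12}f_{35}+f_{15}f_{23})f_{64}=g_2+g+g_4+g_3.\]
Hence $g\notin M'$ and $\dim M/M'=1$.

The identity $y_1f_{34}=y_3f_{14}-y_4f_{13}$, and the same identity with $x$ in place of $y$, prove the second assertion for $i=1$. The automorphism group of $\Pi$ is transitive on the vertices, and each automorphism sends $g$ to a nonzero multiple of $g$ modulo $M'\subset\cR(\Pi)_3$. So the assertion holds for all $i$.
\end{proof}

\begin{thm}\label{seven}
Neither the binomial edge ring of the cone over $\Pi$ nor the ring $\cE(\Pi)$ satisfies $(S_2)$.
\end{thm}

\begin{proof}
Substituting $(1,0)$ for the vector of the apex, we identify the first ring with
\[B=\kk[y_1,\dots,y_6,\ f_{ij}:\ ij\in E(\Pi)].\]
Since $f_{ij}=y_iy_j(x_i/y_i-x_j/y_j)$ and $\Pi$ is connected, $\dim B=6+5=11$. An element of $B$ of degree three in the $x_i$ lies in $J_\Pi^3$, so $g\notin B$. By Lemma \ref{prism}, $(B:g)$ contains $y_1,\dots,y_6$. The quotient of $B$ by these elements is generated by nine minors, so it has dimension at most $9$. Thus $(B:g)$ has height at least two.

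Similarly, $\dim\cE(\Pi)=13$ and $h=g/\tau^3\notin\cE(\Pi)$. The ideal $(\cE(\Pi):h)$ contains $\tau$ and all the $x_i$ and $y_i$, so it has height at least four.
\end{proof}

This proves (a).

\begin{cor}\label{copies}
If $H$ is the disjoint union of $d$ prisms, then $\delta(\cE(H))\geq d$.
\end{cor}

\begin{proof}
We have $\gr(H)\cong\gr(\Pi)^{\otimes d}$. Hence $\delta(\cE(H))=\delta(\gr(H))=d\cdot\delta(\cE(\Pi))\geq d$.
\end{proof}

\subsection{Localizations of $\cR(G)$}
Let $H$ be an induced subgraph of $G$. An {\em anchor} for $H$ is an independent set $W$ of vertices outside $H$, with no neighbour in $H$, such that the set $Z$ of the remaining vertices has the following properties.
\begin{enumerate}
\item[(A1)] Each vertex of $Z$ has at least two neighbours in $W$.
\item[(A2)] There are distinct $w_1,w_2\in W$ such that each vertex of $W$ has at least two neighbours in the set $Z_0$ of common neighbours of $w_1$ and $w_2$.
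\item[(A3)] This set $Z_0$ contains two adjacent vertices $z_1,z_2$, each adjacent to all vertices of $H$.
\end{enumerate}

\begin{prop}\label{local}
If $H$ has an anchor, then some localization of $\cR(G)$ is isomorphic to $F\otimes_\kk\cE(H)$, where $F$ is a field extension of $\kk$.
\end{prop}

\begin{proof}
Substitute
\[v_z=(a_z,\tau b_z)\ \ (z\in Z),\qquad v_u=(x_u/\tau,y_u)\ \ (u\notin Z),\]
where $(a_{z_1},b_{z_1})=(1,0)$, $(a_{z_2},b_{z_2})=(0,1)$, and all other symbols are independent variables. This is injective on $\cR(G)$ by Section \ref{pl}. For $z,z'\in Z$ and $u,u'\notin Z$, it gives
\[f_{zu}\mapsto a_zy_u-b_zx_u,\qquad f_{zz'}\mapsto\tau(a_zb_{z'}-a_{z'}b_z),\qquad f_{uu'}\mapsto f_{uu'}/\tau.\]

Let $F=\kk(a_z,b_z,x_w,y_w:\ z\in Z,\ w\in W)$, and let $R_0\subset F$ be generated by the minors of the edges between $W$ and $Z$. The field of fractions of $R_0$ contains $x_w$ and $y_w$ for $w=w_1,w_2$, since these vertices are adjacent to $z_1$ and $z_2$. By Cramer's rule it contains the coordinates of the vertices of $Z_0$, then those of $W$ by (A2), and then those of $Z$ by (A1). So it equals $F$.

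Now invert the nonzero elements of $R_0$ in $\cR(G)$. By (A3), the resulting $F$-algebra contains $\tau$, and it contains $x_u,y_u$ for all vertices $u$ of $H$. It also contains $f_{uu'}/\tau$ for all edges $uu'$ of $H$. Every other edge minor is an $F$-linear combination of $1$, $\tau$ and these $x_u,y_u$.
\end{proof}

\subsection{Almost all graphs}
We use the usual second moment estimate for independent sets (\cite{BE}).

\begin{lemma}\label{random}
Fix a graph $H$. Almost all graphs contain an induced copy of $H$ which has an anchor.
\end{lemma}

\begin{proof}
Choose the edges on $N$ vertices independently with probability $1/2$. First reveal the edges among the first $\lfloor\sqrt N\rfloor$ vertices. With probability tending to $1$ they contain an induced copy of $H$, because the number of disjoint trials tends to infinity. Fix such a copy, and reveal its edges to the last $N-\lfloor\sqrt N\rfloor$ vertices. Among these last vertices, let $M$ consist of those with no neighbour in $H$, and $Z_1$ of those adjacent to all of $H$. With probability tending to $1$, both sets have at least $\kappa N$ elements, where $\kappa>0$ depends only on $H$. We condition on all that has been revealed.

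Let $k=\lceil\frac32\log_2N\rceil$, and let $\xi$ be the number of independent $k$-subsets of $M$. Two random $k$-subsets of $M$ have exactly $i$ common elements with probability at most $(k^2/|M|)^i$. Hence
\[\frac{\operatorname{Var}\xi}{(\mathbb E\xi)^2}\leq\sum_{i=2}^k\Big(\frac{k^2}{|M|}\Big)^i2^{\binom i2}\leq\sum_{i=2}^k\Big(\frac{k^22^{k/2}}{\kappa N}\Big)^i\longrightarrow0.\]
So $\xi\geq\frac12\mathbb E\xi$ with probability tending to $1$.

Fix a $k$-subset $W\subset M$, and let $w_1,w_2$ be its first two elements. Given what has been revealed, conditions (A1)--(A3) depend only on unrevealed edges which do not lie inside $W$. Condition (A1) fails with probability at most $N(k+1)2^{-k}=o(1)$. For each $w\in W$, a vertex of $Z_1$ is adjacent to $w,w_1,w_2$ with probability at least $1/8$, independently for different vertices of $Z_1$. So (A2) fails with exponentially small probability. The same is true of (A3), as we see by dividing $Z_1$ into disjoint pairs, each of which succeeds with probability $2^{-5}$.

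Thus the expected number of independent $k$-subsets of $M$ which are not anchors is $o(\mathbb E\xi)$. By Markov's inequality, their number is less than $\frac12\mathbb E\xi$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
Apply Lemma \ref{random} and Proposition \ref{local}, first with $H=\Pi$ and then with $H$ a union of $d$ prisms. Theorem \ref{seven} and Corollary \ref{copies}, over the field $F$, show that $\cR(G)$ is not normal and that $\delta(\cR(G))\geq d$. An anchor remains an anchor when we add to $G$ vertices which are adjacent to all of $G$. So the assertions on the Rees algebra and on $\gr(G)$ follow from Section \ref{rees}.
\end{proof}

\section{A basis for distance-hereditary graphs}

In this section we encode a distance-hereditary graph $G$ by a tree, and we show that $\cR(G)$ is spanned by part of the basis of Lemma \ref{tree}. Graphs with at most two vertices are trivial, and we leave them aside.

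\subsection{Labelled trees}
A {\em labelling} of $T$ declares each node to be a {\em clique node} or a {\em star node}, and chooses at each star node one of its three edges, the {\em centre}. At a star node, the corner which does not contain the centre is {\em forbidden}. All other corners are {\em allowed}. Let $G(T)$ be the graph on $V$ in which $ij$ is an edge when the path from $i$ to $j$ has no forbidden corner.

\medskip
The graphs $G(T)$ are exactly the distance-hereditary graphs with at least three vertices (see \cite{GP}). Indeed, by a theorem of Bandelt and Mulder (\cite{BM}), the latter are obtained from a single edge by repeatedly adding a pendant vertex or a twin of a vertex. Each step replaces a leaf by a node carrying two leaves. An adjacent twin gives a clique node. A nonadjacent twin gives a star node whose centre is the old edge. A pendant vertex attached to $i$ gives a star node whose centre is the new leaf edge at $i$. Conversely, every labelled tree arises in this way. In particular $G(T)$ is connected, and it is bipartite if $T$ has no clique node. From now on, $G=G(T)$.

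\medskip
Each edge $e$ of $T$ divides $V$ into two sets, which we call the {\em branches} with {\em stem} $e$. We write $e(D)$ for the stem of a branch $D$. The {\em frontier} $\partial D$ consists of those $i\in D$ for which the path from $i$ up to and including the stem has no forbidden corner. Then:
\begin{equation}\label{front}
\text{$i\in D$ and $j\notin D$ are adjacent}\iff i\in\partial D\text{ and }j\in\partial(V\setminus D).
\end{equation}
A branch $D$ with $|D|\geq2$ splits into two branches $D_1$ and $D_2$ at its {\em top node}, which is an end of its stem. We have
\begin{equation}\label{frontrec}
\partial D=\begin{cases}\partial D_k&\text{if $e(D_k)$ is the centre of the top node }(k=1,2),\\
\partial D_1\cup\partial D_2&\text{otherwise.}\end{cases}
\end{equation}
In particular, frontiers are not empty.

\subsection{The semigroup $\Omega$}
Let
\begin{align*}
\Sigma&=\Sigma(T)=\{n\in\Lambda:\ \lambda_{ab}(n)=0\text{ for all forbidden corners }ab\},\\
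\Omega&=\Omega(T)=\{s\in\Lambda:\ s\preceq n\text{ for some }n\in\Sigma\}.
\end{align*}
A monomial is a product of edge minors of $G$ if and only if its weight lies in $\Sigma$. Thus $\Sigma$ is generated by the $[ij]$ with $ij\in E(G)$. Clearly $\Omega$ is a semigroup.

\begin{prop}\label{basis}
The monomials $b_s$ with $s\in\Omega$ form a basis of $\cR(G)$.
\end{prop}

\begin{proof}
By Lemma \ref{tree}, their span contains $\cR(G)$. It remains to show that $b_s\in\cR(G)$ whenever $s\in\Lambda$ and $s\preceq n\in\Sigma$.

A {\em wiring} of type $n$ consists of $n_e$ strands along each edge $e$ and, at each node, a perfect matching of the ends of the strands at that node. The strands then form walks between leaves, and closed loops. The {\em value} of the wiring is defined up to sign. It is the product of a factor $f_{ij}$ for each walk from $i$ to $j$, where $f_{ii}=0$, and a factor $2$ for each loop.

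The value can be computed as follows. Place the vector $v_i$ on each strand at the leaf $i$. Place the tensor $(1,0)\otimes(0,1)-(0,1)\otimes(1,0)$ on each strand of an internal edge. Contract each matched pair of ends by the determinant. So if we rematch two pairs at one node in the two other possible ways, then by \eqref{plucker} the three values satisfy a linear relation with coefficients $\pm1$.

\smallskip
We first show that every wiring of type $n$ has its value in $\cR(G)$. Call a matched pair a {\em U-turn} if its two ends lie on the same edge. If there is no U-turn, then there are no loops and all walks are paths. The value is then a monomial of weight $n$, which lies in $\cR(G)$. Suppose that there is a U-turn on the edge $a$, at a node with edges $a,b,c$. Since $n_a\leq n_b+n_c$, some matched pair at this node has no end on $a$. Both ways of rematching these two pairs decrease the number of U-turns. The claim follows by induction.

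\smallskip
We now find a wiring of type $n$ with value $\pm b_s$. Start with the wiring of type $s$ formed by the paths of $b_s$. Suppose that we have reached a wiring of type $s'\preceq n$, $s'\neq n$, with value $\pm b_s$. The parity of an element of $L$ on each edge is determined by its values on the leaf edges, so $n-s'$ is even.

Take an edge on which $s'<n$. As $n\in\Lambda$, we can go from this edge to a leaf along edges on which $n>0$. Let $e$ be the last edge on this route with $s'_e<n_e$. Then $e$ is internal, and the next edge carries a strand. So some walk visits an end of $e$. Insert in this walk a detour along $e$ and back. This does not change the value, and it increases $s'_e$ by two. After finitely many steps we reach type $n$.
\end{proof}

\section{The structure of $\cR(G)$}

In this section we describe $\Omega$ by linear inequalities and deduce part (c) of the Main Theorem.

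\subsection{The lattice cone}
A {\em separating family} is a set $\cD$ of disjoint branches such that no edge of $G$ joins two of them. Let $S$ be the set of vertices which lie in no member of $\cD$, and put
\[\nu_\cD(s)=\frac12\Big(\sum_{i\in S}s_i-\sum_{D\in\cD}s_{e(D)}\Big).\]
This form is integral on $L$. Its value on $[ij]$ is $1$ if $i,j\in S$, is $-1$ if $i$ and $j$ lie in different members of $\cD$, and is $0$ otherwise. So it is nonnegative on $\Sigma$. Moreover,
\begin{equation}\label{mono}
s\preceq n\ \Longrightarrow\ \nu_\cD(s)\geq\nu_\cD(n),
\end{equation}
with equality exactly when $s$ and $n$ agree on the stems of the members of $\cD$.

\begin{prop}\label{cone}
We have
\[\Omega=\{s\in\Lambda:\ \nu_\cD(s)\geq0\text{ for all separating families }\cD\}.\]
In particular, $\Omega$ is the intersection of $L$ with a rational polyhedral cone.
\end{prop}

\begin{proof}
The inequalities hold on $\Omega$ by \eqref{mono}. Conversely, let $s\in\Lambda$ satisfy them. We define integers $l(D)$ and $u(D)$ for each branch $D$. If $D=\{i\}$, both equal $s_i$. Otherwise let $D$ split into $D_1$ and $D_2$. Write $e=e(D)$, $l_k=l(D_k)$, $u_k=u(D_k)$, and use the following table, exchanging $D_1$ and $D_2$ if necessary.
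\[\begin{array}{l|c|c}
\text{top node}&l(D)&u(D)\\ \hline
\text{star with centre }e&\max(s_e,\ l_1+l_2)&u_1+u_2\\
\text{star with centre }e(D_1)&\max(s_e,\ l_1-u_2)&u_1-l_2\\
\text{clique}&\max(s_e,\ l_1-u_2,\ l_2-u_1)&u_1+u_2
\end{array}\]
Both numbers have the parity of $s_e$.

For a separating family $\cD$ of branches contained in $D$, let $\sigma_D(\cD)$ be the sum of the $s_i$ over the $i\in D$ not covered by $\cD$, minus $\sum_{D'\in\cD}s_{e(D')}$. We claim that there are two such families $\cD^-$ and $\cD^+$ with
\[l(D)=-\sigma_D(\cD^-),\qquad u(D)=\sigma_D(\cD^+),\]
where no member of $\cD^+$ meets $\partial D$. For $D=\{i\}$, take $\cD^-=\{D\}$ and $\cD^+=\emptyset$. In the table, the entry $s_e$ comes from the family $\{D\}$. Every other entry comes from the union of a family in $D_1$ and a family in $D_2$. This union is separating. Indeed, either one of the two families avoids the frontier of its branch, or the centre is $e$ and there is no edge between $D_1$ and $D_2$. The condition on $\partial D$ follows from \eqref{frontrec}. This proves the claim.

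The family $\cD^+\cup\{V\setminus D\}$ is separating, and its inequality says that $s_e\leq u(D)$. By induction and the table, we get $0\leq l(D)\leq u(D)$ for all $D$.

Next, let $m\in[l(D),u(D)]$ have the parity of $s_e$. We show that there are integers $n_a\geq s_a$, for the edges $a$ on the paths from the leaves in $D$ to $e$, such that $n_e=m$, $n_i=s_i$ for $i\in D$, and the conditions defining $\Sigma$ hold at the nodes of this branch. By induction, it suffices to find $m_k\in[l_k,u_k]$, of the parity of $l_k$, which together with $m$ satisfy the conditions at the top node. In the first row of the table we need $m=m_1+m_2$, and in the second row $m=m_1-m_2$. Both are possible. In the third row, assume that $u_1\geq u_2$ and take
\[m_1=\min(u_1,u_2+m),\qquad m_2=u_2.\]
Then $m_1\geq l_1$ and $0\leq m_1-m_2\leq m\leq m_1+m_2$, as required.

Finally, take $D=V\setminus\{r\}$ for a leaf $r$. The inequality for $\cD^-$ says that $l(D)\leq s_r$, and we know that $s_r\leq u(D)$. So we may take $m=s_r$, and we obtain $n\in\Sigma$ with $s\preceq n$.
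\end{proof}

\subsection{Toric degeneration of $\cR(G)$}

\begin{thm}\label{degen}
There is a flat one-parameter family of $\kk$-algebras whose special fibre is $\kk[\Omega]$ and whose other fibres are $\cR(G)$. The ring $\cR(G)$ is normal and Cohen--Macaulay. It is Gorenstein if and only if $\kk[\Omega]$ is.
\end{thm}

\begin{proof}
Put $|s|=\sum_es_e$. Let $\widetilde\cR\subset\cR(G)[q]$ be the free $\kk[q]$-module with basis $b_sq^{|s|}$, $s\in\Omega$. By Lemma \ref{tree} and Proposition \ref{basis}, it is a subalgebra, and
\[\widetilde\cR/q\widetilde\cR\cong\kk[\Omega],\qquad\widetilde\cR[q^{-1}]=\cR(G)[q,q^{-1}].\]
This is the required family. By Proposition \ref{cone}, $\Omega$ is a normal affine semigroup. So $\kk[\Omega]$ is normal, and it is Cohen--Macaulay by Hochster's theorem (\cite[Theorem 6.3.5]{BH}). The algebra $\widetilde\cR$ is positively graded by the degree in $q$, and $q$ is a nonzerodivisor. Hence $\widetilde\cR$ is finitely generated, normal and Cohen--Macaulay, and so is $\cR(G)$.

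For the grading by $\frac12\sum_is_i$, the algebras $\kk[\Omega]$ and $\cR(G)$ have the same Hilbert series. By \cite[Theorem 4.4]{St}, the Hilbert series of a positively graded Cohen--Macaulay domain determines whether it is Gorenstein.
\end{proof}

This proves (c). Adding to a cograph two vertices adjacent to all its vertices gives a connected cograph, so Section \ref{rees} yields the following.

\begin{cor}
If $H$ is a cograph, then the Rees algebra of $J_H$ is normal and Cohen--Macaulay, and $\gr(H)$ is Cohen--Macaulay.
\end{cor}

\section{The Gorenstein property}

In this section we find the facets of the cone spanned by $\Omega$. Throughout, $G=G(T)$ is $2$-connected and $|V|\geq4$.

\subsection{The span of $\Omega$}
The first two lemmas concern an arbitrary labelled tree $T'$.

\begin{lemma}\label{conn}
\begin{enumerate}
\item[(i)] $G(T')$ is $2$-connected if and only if no leaf edge is a centre. In this case $|\partial D|\geq2$ for every branch $D$ with $|D|\geq2$.
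\item[(ii)] A branch $D$ with $|D|\geq2$ induces a connected subgraph if and only if its stem is not the centre of its top node.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the leaf edge at $i$ is a centre, then $i$ separates the other two branches at its node. If not, delete this edge and suppress its node. We get a labelled tree for $G(T')-i$, or a single edge, so $G(T')-i$ is connected. The last assertion follows from \eqref{frontrec}.

(ii) If the stem is the centre, then no edge joins $D_1$ and $D_2$. If not, every vertex of $\partial D_1$ is adjacent to every vertex of $\partial D_2$. Since $G(T')$ is connected, each vertex of $D_k$ is joined to $\partial D_k$ by a path inside $D_k$.
\end{proof}

For a set $I$ of internal edges, let $\Omega_I(T')$ consist of those $s\in\Lambda$ for which there is $n\in\Sigma(T')$ with $s\preceq n$ and $s=n$ on $I$.

\begin{lemma}\label{span}
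Suppose that every centre of $T'$ is an internal edge outside $I$. Then the linear span of $\Omega_I(T')$ is spanned by the $[ij]$ with $ij\in E(G(T'))$ and the $\one_e$ with $e$ internal, $e\notin I$. Some element of $\Omega_I(T')$ makes all corner forms positive.
\end{lemma}

\begin{proof}
Write $a\to c$ if $a\neq c$ are edges at a star node with centre $c$. Two consecutive steps of this relation take place at different nodes. So a chain of steps follows a path in the tree, and the relation has no cycle. We can therefore choose integers $z_e$, positive on the internal edges outside $I$ and zero elsewhere, such that $z_c>z_a+z_b$ at every star node with edges $a,b$ and centre $c$.

Every allowed corner lies on the path of an edge of $G(T')$. Let $n$ be a large multiple of the sum of all these paths. Then $n-2z$ makes all corner forms positive. Both $n-2z$ and $n-2z-2\cdot\one_e$ lie in $\Omega_I(T')$, for each internal edge $e\notin I$. So the span contains the listed vectors. The opposite inclusion is clear.
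\end{proof}

Take $T'=T$ and $I=\emptyset$. Since $G$ is connected, we find that $\Omega$ spans $\R^{E(T)}$ if $G$ is not bipartite. If $G$ is bipartite with colour classes $X$ and $Y$, then $\Omega$ spans the hyperplane
\begin{equation}\label{hyper}
\sum_{i\in X}s_i=\sum_{i\in Y}s_i.
\end{equation}
We denote the span by $\R\Omega$. By Proposition \ref{cone}, the group generated by $\Omega$ is $L\cap\R\Omega$. No corner form vanishes on all of $\Omega$.

\subsection{The facets given by separating families}
Let $\cD$ be a separating family, and let $S$ be the set of vertices which it does not cover. Let $G'$ be obtained from $G$ by deleting the edges inside $S$. Let $T_0$ be obtained from $T$ by replacing each member of $\cD$ by a single leaf at the end of its stem. We say that an edge $ij$ of a graph {\em crosses} the edges of $T$ on the path from $i$ to $j$.

\begin{lemma}\label{relabel}
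Suppose that every edge of $T_0$ is crossed by an edge of $G'$. Then all edges of $G'$ which cross a given edge of $T_0$ have their ends in $S$ on the same side of it. Moreover, we can change the labels of $T$ at the nodes of $T_0$ so that the new labelled tree $T'$ has $G(T')=G'$.
\end{lemma}

\begin{proof}
An edge of $G'$ which crosses an edge of $T_0$ has exactly one end in $S$. If two of them had these ends on opposite sides, then their other ends would be adjacent by \eqref{front}. These other ends would lie in different members of $\cD$, which is impossible.

Direct each edge of $T_0$ away from the side containing these ends in $S$. Each node of $T_0$ has an incoming and an outgoing edge. Let $a,b$ be its two edges of the same kind, and $c$ the third. No edge of $G'$ uses the corner $ab$. Since $a$ and $b$ are crossed, the corners $ac$ and $bc$ are used, so they are allowed in $T$. Make this node a star with centre $c$. Then $G'\subseteq G(T')\subseteq G$. A path of $T_0$ with no forbidden corner is now a directed path. It cannot join two vertices of $S$, whose leaf edges point away from them. So $G(T')=G'$.
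\end{proof}

With the labels of $T'$, the graph $G(T_0)$ is obtained from $G'$ by contracting the members of $\cD$.

\begin{lemma}\label{face}
Let $S\subset V$ be such that $B_S$ is $2$-connected. Then the components of $G-S$ form a separating family $\cD$. The form $\nu_\cD$ defines a facet if and only if $S$ is essential.
\end{lemma}

\begin{proof}
Suppose that a component $D$ is not a branch. Since $T$ is trivalent, the subtrees spanned by $D$ and by $V\setminus D$ then have a common edge $e$. Some edge of $G$ inside $D$ crosses $e$. Since $B_S$ is $2$-connected, $G'-D$ is connected, so some edge of $G'-D$ also crosses $e$. This edge has an end outside $S$, and by \eqref{front} that end has a neighbour in $D$. This is a contradiction, and the first assertion follows.

Since $G'$ is connected, Lemma \ref{relabel} applies. Let $I$ be the set of stems of the components with more than one vertex. By \eqref{mono},
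\[\{s\in\Omega:\ \nu_\cD(s)=0\}=\Omega_I(T').\]
Apply Lemma \ref{conn}(i) to $G(T_0)=B_S$ and to $G$, and Lemma \ref{conn}(ii) to the components. We see that no centre of $T'$ is a leaf edge or lies in $I$.

By Lemma \ref{span}, a linear form $\sum w_es_e$ vanishes on $\Omega_I(T')$ if and only if $w$ is supported on $I$ and the leaf edges, and has sum zero along the path of each edge of $G'$. The last condition amounts to the following two.
\begin{enumerate}
\item[(1)] For each component $D$ with $|D|\geq2$, we have $w_i+w_j=0$ for the edges $ij$ inside $D$, and $w_i$ has a constant value $\alpha_D$ on $\partial D$.
\item[(2)] Give the value $\alpha_D+w_{e(D)}$ to each such $D$, and the value $w_i$ to each other vertex $i$ of $B_S$. Then the values at the two ends of each edge of $B_S$ have sum zero.
\end{enumerate}
Since $B_S$ is connected and bipartite, the values in (2) depend on one parameter. For a given $D$, condition (1) has a one-dimensional space of solutions if $D$ is bipartite with $\partial D$ in one colour class, and only the zero solution otherwise. The first case occurs exactly when $D\cup\{j\}$ is bipartite, where $j$ is any neighbour of $D$ in $S$. Let $\beta$ be the number of such components. The $w_{e(D)}$ are determined by the other data, so the span of the face has codimension $1+\beta$ in $\R^{E(T)}$.

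Thus the face is a facet if and only if $\beta=0$ for $G$ not bipartite, or $\beta=1$ for $G$ bipartite. This says that $S$ is essential.
\end{proof}

In the situation of Lemma \ref{face} we write $\nu_S=\nu_\cD$. For a pair $P=\{i,j\}$ put $[P]=[ij]$. Then $\nu_S([P])$ is the number $\nu_S(P)$ of the introduction.

\begin{lemma}\label{all}
Every facet is defined by a corner form, or by $\nu_S$ for an essential set $S$.
\end{lemma}

\begin{proof}
Consider a facet which is not defined by a corner form. It is defined by some $\nu_\cD\neq0$, so $T_0$ is not a single edge. It contains an element $s\in\Omega$ on which all corner forms are positive. Let $s\preceq n\in\Sigma$. By \eqref{mono}, $n$ is a sum of paths of edges of $G'$, and $n=s$ on the stems of the members of $\cD$. Since $n_e\geq s_e>0$ for all $e$, Lemma \ref{relabel} applies, and $n\in\Sigma(T')$.

Let $c$ be the centre of a star node of $T'$, with forbidden corner $ab$. If $n_c=s_c$, then $\lambda_{ab}(s)\leq\lambda_{ab}(n)=0$, which is false. So no centre of $T'$ is a leaf edge or the stem of a member of $\cD$. By Lemma \ref{conn}, the members of $\cD$ are the components of $G-S$, and $B_S=G(T_0)$ is $2$-connected. Now apply Lemma \ref{face}.
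\end{proof}

\subsection{The facets given by corners}
A {\em cherry} is a branch $P$ with two elements. We write $\lambda_P$ for the form of the corner between its two leaf edges. We have $\lambda_P([P])=1$, and all other corner forms vanish on $[P]$. Call a corner form {\em ordinary} if it is not $\lambda_P$ for an exceptional pair $P$.

\begin{lemma}\label{exc}
Every exceptional pair $P$ is a cherry. If $G$ is not the $4$-cycle and $\lambda_P$ defines a facet, then an ordinary corner form defines the same facet.
\end{lemma}

\begin{proof}
Suppose first that $G-P$ has $r\geq2$ components. Each of them has an edge to both vertices of $P=\{i,j\}$. So $B_P=K_{2,r}$ is $2$-connected, and the components are branches. If $P$ were not a cherry, some edge of $T_0$ would have $i$ and a component $D$ on one side, and $j$ and a component $D'$ on the other. The edges from $i$ to $D'$ and from $j$ to $D$ would contradict Lemma \ref{relabel}. So $P$ is a cherry, and
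\[\lambda_P(s)-\nu_P(s)=\frac12\Big(\sum_Ds_{e(D)}-s_{e(P)}\Big).\]
The right side is a sum of $r-1$ corner forms, one at each of the other nodes of $T_0$. If $\lambda_P$ defines a facet, then each of them defines it too. One of them lies at the node next to the node of $P$. It is ordinary unless $V\setminus P$ is an exceptional cherry. In that case $G$ is the $4$-cycle, with or without the chord $P$. With the chord, $V\setminus P$ is not exceptional.

Suppose next that $G$ is not bipartite and that $P$ is an edge on every odd cycle. Then $T$ has a clique node. Any three vertices, one from the frontier of each branch at this node, form a triangle, and it contains $P$. So two of these frontiers are the single vertices of $P$. By Lemma \ref{conn}(i), $P$ is a cherry. Deleting the edge $P$ leaves a bipartite graph, with classes $X\supseteq P$ and $Y$. Let $\cD$ consist of the singletons in $Y$, and let $\cD'$ consist of $P$ and the singletons in $X\setminus P$. Then $\lambda_P=\nu_\cD+\nu_{\cD'}$. The two summands are linearly independent and $\R\Omega=\R^{E(T)}$, so $\lambda_P$ does not define a facet.
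\end{proof}

\begin{lemma}\label{ord}
Every ordinary corner form defines a facet.
\end{lemma}

\begin{proof}
Let $\lambda_{ab}$ be ordinary, let $p$ be its node, and let $c$ be the third edge at $p$. By Lemma \ref{all}, it suffices to find $z\in\R\Omega$ such that $\lambda_{ab}(z)<0$, while all other corner forms, and all $\nu_S$ with $S$ essential, are nonnegative on $z$.

\smallskip
Suppose that $a$ and $b$ are not both leaf edges. Since centres are internal, we may name them so that $a$ is internal and the corner $ac$ is allowed. Choose two vertices $i,i'$ in the frontier of the branch beyond $a$, and a vertex $j$ in the frontier of the branch beyond $c$. Then $ij$ and $i'j$ are edges of $G$. Let $\pi$ be the path from $p$ to $j$, and put
\[z=[ii']+2\cdot\one_\pi\ \preceq\ [ij]+[i'j].\]
Then $z\in\R\Omega$, $\lambda_{ab}(z)=-1$, and the other corner forms are nonnegative on $z$. So are the $\nu_S$, by \eqref{mono}.

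\smallskip
Now suppose that $\lambda_{ab}=\lambda_P$, where the cherry $P$ is not exceptional. If $G$ is not bipartite, put $z_0=-[P]$. If $G$ is bipartite, then the two vertices of $P$ have a common neighbour, so they lie in one colour class $X$. As $G-P$ is connected, $X\neq P$. Choose $u\in P$ and $w\in X\setminus P$, and put $z_0=[uw]-[P]$. In both cases $z_0\in\R\Omega$, $\lambda_P(z_0)=-1$, and the other corner forms are nonnegative on $z_0$.

It is enough to find, for each essential $S$ with $\nu_S(z_0)<0$, an element $z_S\in\Omega$ with $\lambda_P(z_S)=0$ and $\nu_S(z_S)>0$. We can then add large multiples of the $z_S$ to $z_0$. Note that $P\subseteq S$ for these sets $S$ when $G$ is not bipartite.

Suppose that $G-S$ has a component $D$ with $|D|\geq2$. The sets $\partial D$ and $\partial(V\setminus D)\subseteq S$ have at least two elements each. The second one disconnects $G$, so it is not $P$. The first is not $P$ either. This is clear if $P\subseteq S$. If $G$ is bipartite, then $D\neq P$ because $D$ is connected, so $\partial D=P$ would make $G-P$ disconnected. Hence we can choose pairs $\{i,i'\}\subseteq\partial D$ and $\{j,j'\}\subseteq\partial(V\setminus D)$, both different from $P$. We take
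\[z_S=[ii']+[jj']\ \preceq\ [ij]+[i'j'].\]

If all components of $G-S$ are single vertices, then $G$ is not bipartite, since $S$ is essential. Every odd cycle has an edge inside $S$. As $P$ is not exceptional, $S$ contains an edge $jj'$ other than $P$, and we take $z_S=[jj']$.
\end{proof}

\subsection{Proof of the Gorenstein criterion}
If $G$ is the $4$-cycle, then $\cR(G)$ has dimension four by \eqref{hyper}, so it is a polynomial ring. There are no essential sets, and the condition holds with all $m_P=0$.

\medskip
For any other $G$, Lemmas \ref{face}--\ref{ord} show that the facets are exactly the faces defined by the ordinary corner forms and by the $\nu_S$ with $S$ essential. Each of these forms maps $L\cap\R\Omega$ onto $\Z$. Indeed, if it involves an internal edge $e$, then it takes the value $\pm1$ on $2\cdot\one_e$. Otherwise it is a form $\nu_S$ for which $G-S$ has no edges. Then $G$ is not bipartite, and $\nu_S$ takes the value $1$ on the path of an edge inside $S$.

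\medskip
The algebra of a positive normal affine semigroup is Gorenstein if and only if the group of the semigroup contains an element on which the primitive support form of every facet equals $1$ (\cite[Theorem 6.33]{BG}). By Theorem \ref{degen}, $\cR(G)$ is therefore Gorenstein if and only if all the forms above equal $1$ on some $\gamma\in L\cap\R\Omega$.

\medskip
An element of $L$ is determined by its corner forms, and these all equal $1$ on the constant function $\mathbf 2$. So the ordinary corner forms equal $1$ on $\gamma$ if and only if
\[\gamma=\mathbf 2+\sum_{P\text{ exceptional}}m_P\,[P]\]
for some integers $m_P$. For such a $\gamma$,
\[\nu_S(\gamma)=|S|-c(S)+\sum_Pm_P\,\nu_S(P).\]
This number must be $1$ for every essential $S$. When $G$ is bipartite, the condition $\gamma\in\R\Omega$ is \eqref{hyper}, and it says that the number is $0$ for $S=X$ and $S=Y$. This proves the criterion. \qed

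\medskip\noindent{\bf Example.} Let $G$ be complete multipartite with $N$ vertices and at least three parts, and not of the form $K_{1,1,b}$. There are no exceptional pairs, and the essential sets are the complements of the parts of size $n_k\geq2$. So $\cR(G)$ is Gorenstein if and only if $N-2n_k=1$ for all these parts. This agrees with \cite[Theorem 1.2]{HS}.

\end{document}
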